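\documentclass{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\alg}[1]{\mathbf{#1}}
\newcommand{\A}{\alg{A}}
\newcommand{\B}{\alg{B}}
\newcommand{\C}{\alg{C}}
\newcommand{\D}{\alg{D}}
\newcommand{\E}{\alg{E}}
\newcommand{\F}{\alg{F}}
\newcommand{\G}{\alg{G}}
\newcommand{\M}{\alg{M}}
\newcommand{\N}{\alg{N}}
\newcommand{\R}{\alg{R}}
\newcommand{\Tm}{\alg{Tm}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Qg}{\mathbb{Q}}
\newcommand{\ISP}{\mathbb{ISP}}
\newcommand{\Cg}{\mathrm{Cg}}
\newcommand{\eq}{\approx}
\newcommand{\imp}{\Rightarrow}
\newcommand{\step}{\mathrel{\lhd}}

\begin{document}

\title{Infinitary Admissibility in Quasivarieties}
\author{Claude}
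\date{Autonomous unpublished manuscript}

\begin{abstract}
A logic is structurally complete in the infinitary sense if all of its admissible rules, including those with infinitely many premises, are derivable. For intermediate logics with the finite model property, this is known to force tabularity, but the known arguments depend on finite countermodels. In this paper, the property is characterized for every quasivariety in a countable language: it holds exactly when each relatively subdirectly irreducible algebra embeds into a finitely generated free algebra. In particular, infinitary structural completeness for countably many variables implies the same property for any number of variables. It is then shown that admissibility in a variety of residuated lattices with finitely many additional operations is compact if and only if the variety is generated by a finite algebra. Hence an intermediate, modal, or substructural logic, with or without the finite model property, is structurally complete in the infinitary sense if and only if it is tabular and structurally complete. An example shows that this equivalence fails for congruence distributive varieties in general.
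\end{abstract}

\maketitle

\section{Introduction}

Derivability in a logic presented by finitary rules is {\em compact}: whatever follows from a set of formulas follows from a finite part of it. The situation for {\em admissibility} is much less clear. A rule with infinitely many premises may preserve theoremhood even though none of its finite subrules does, and a logic that derives all of its finitary admissible rules may then fail to derive the infinitary ones. Our aim in this paper is to determine when this happens.

Informally, a rule is admissible if the theorems of the logic are closed under it. In algebraic terms, a quasiequation, possibly with infinitely many premises, is admissible in a class of algebras if it is valid in the free algebra $\F$ of the class on countably many generators. We say that admissibility is {\em compact} if every admissible quasiequation remains admissible when all but finitely many suitably chosen premises are removed. The notion of structural completeness, due to Pogorzelski~\cite{Pog71}, accordingly has a finitary and an infinitary version. The second amounts to the first together with compactness of admissibility.

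The problem of describing the logics that are structurally complete in the infinitary sense was studied for implicational intermediate logics by Prucnal~\cite{Pru85}, Rautenberg~\cite{Rau85}, and Wojtylak~\cite{Woj91}, and related questions for extensions of $\mathrm{S4.3}$ were treated by Dzik and Wojtylak~\cite{DW15}. A central tool in this work is the rule
\[
\{(p_i \leftrightarrow p_j) \to q \,:\, i < j < \omega\} \ / \ q,
\]
which is valid in all finite Heyting algebras and fails in all infinite subdirectly irreducible ones. It is therefore admissible, but not derivable, in any non-tabular intermediate logic {\em with the finite model property}. The most general results to date are due to Citkin~\cite{Cit26}. He calls a quasivariety {\em strongly structurally complete} if it coincides with $\ISP(\F)$, and considers a hierarchy of weaker properties indexed by cardinal bounds on the number of variables. The lowest infinitary level of the hierarchy is the classical notion above. He proves, in particular, that a strongly structurally complete congruence meet-semidistributive variety of finite type that is {\em generated by its finite members} is generated by a single finite algebra. These arguments do not apply to logics that lack the finite model property, and no characterization for arbitrary quasivarieties has been available.

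We solve both problems here. Our point of departure is the finitely generated case, where structural completeness holds exactly when the relatively subdirectly irreducible algebras embed into a finite free algebra (see Bergman~\cite{Ber91} and Metcalfe and R\"othlisberger~\cite[Section~5]{MR13}). We prove that the same condition, with ``finitely generated'' in place of ``finite'', characterizes infinitary structural completeness for {\em every} quasivariety in a countable language (Theorem~\ref{t:main} and Corollary~\ref{c:sc}). The difficulty is that a hypothesis about countably many variables speaks only of countable algebras, and must be shown to exclude uncountable irreducible ones. It follows that all the infinitary levels of Citkin's hierarchy coincide. We then prove that, for varieties of residuated lattices with finitely many additional operations, admissibility is compact only in the tabular case (Theorem~\ref{t:rl}). This covers all intermediate logics, all normal or congruential modal logics with finitely many modalities, and all axiomatic extensions of the full Lambek calculus.

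The paper is organized as follows. Section~\ref{s:prelim} fixes notation and expresses compactness of admissibility as a property of countable algebras. Section~\ref{s:marked} collects facts about algebras with two marked elements, and these are used in Section~\ref{s:free} to prove the general characterization. In Section~\ref{s:tab}, we extract a test for the failure of compactness, apply it to congruence distributive varieties with definable principal congruences, and show by an example that distributivity alone does not suffice. Section~\ref{s:logics} treats residuated lattices and their logics, and Section~\ref{s:concluding} mentions some remaining questions.

\section{Preliminaries}\label{s:prelim}

We refer to~\cite{BS81,Gor98} for the universal algebra used below. All languages are algebraic and countable, and ``countable'' includes ``finite''. We write $\Tm$ for the term algebra over the variables $x_0,x_1,\ldots$, and $\Cg^\A(a,b)$ for the least congruence of $\A$ containing $(a,b)$. The quasivariety generated by a class $\K$ is denoted by $\Qg(\K)$. Quasivarieties are closed under subalgebras, products, elementary extensions, and directed colimits.

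Let $\Q$ be a quasivariety and $\A \in \Q$. A congruence $\theta$ of $\A$ is a {\em $\Q$-congruence} if $\A/\theta \in \Q$. The algebra $\A$ is {\em $\Q$-subdirectly irreducible} if there are distinct $a,b \in A$ such that every $\Q$-congruence other than the identity relation $\Delta$ contains $(a,b)$. Every member of $\Q$ is a subdirect product of $\Q$-subdirectly irreducible algebras~\cite[Theorem~3.1.1]{Gor98}.

Given a class $\K$, we let $\F$ be its free algebra on the generators $x_0,x_1,\ldots$, and for $n \ge 1$, we let $\F(n)$ be the subalgebra generated by $x_0,\ldots,x_{n-1}$. Note that $\F$ is countable, and that sending $x_i$ to $x_0$ for all $i \ge n$ defines a retraction of $\F$ onto $\F(n)$.

A {\em rule} is an expression $\Sigma \imp \varphi \eq \psi$, where $\varphi,\psi$ are terms and $\Sigma$ is a possibly infinite set of equations over $\Tm$. It is {\em valid} in $\A$ if every homomorphism $h \colon \Tm \to \A$ with $\Sigma \subseteq \ker h$ satisfies $h(\varphi) = h(\psi)$. It is {\em $\K$-admissible} if every substitution that makes all members of $\Sigma$ valid in $\K$ also makes $\varphi \eq \psi$ valid in $\K$, or, equivalently, if it is valid in $\F$. Its {\em finite subrules} are the quasiequations $\Sigma' \imp \varphi \eq \psi$ with $\Sigma' \subseteq \Sigma$ finite. We say that {\em $\K$-admissibility is compact} if every $\K$-admissible rule has a $\K$-admissible finite subrule.

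\begin{lem}\label{l:countable}
The following are equivalent for any class $\K$:
\begin{enumerate}[\rm (1)]
\item $\K$-admissibility is compact.
\item Every countable member of $\Qg(\F)$ belongs to $\ISP(\F)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) $\Rightarrow$ (2) Let $\A \in \Qg(\F)$ be countable and $a \neq b$ in $A$. Choose a surjective homomorphism $e \colon \Tm \to \A$ and terms with $e(\varphi) = a$ and $e(\psi) = b$. Every finite subrule of $\ker e \imp \varphi \eq \psi$ fails in $\A$, and hence fails in $\F$. By (1), the rule itself fails in $\F$. A homomorphism witnessing this failure factors through $e$, giving a homomorphism $\A \to \F$ that separates $a$ and $b$.

(2) $\Rightarrow$ (1) Suppose that every finite subrule of a rule fails in $\F$. By first-order compactness, the rule fails in an elementary extension of $\F$, and so in a countable member of $\Qg(\F)$. By (2), it fails in $\F$.
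\end{proof}

A quasivariety $\Q$ with free algebra $\F$ is {\em structurally complete} if $\Q = \Qg(\F)$, that is, if all $\Q$-admissible rules with finitely many premises are valid in $\Q$. It is {\em structurally complete in the infinitary sense} if all $\Q$-admissible rules are valid in $\Q$, and {\em strongly structurally complete} if $\Q = \ISP(\F)$. By first-order compactness, a rule valid in $\Q$ has a finite subrule valid in $\Q$. So we obtain:

\begin{lem}\label{l:split}
A quasivariety $\Q$ is structurally complete in the infinitary sense if and only if it is structurally complete and $\Q$-admissibility is compact.
\end{lem}

\section{Marked Algebras}\label{s:marked}

Let us fix a quasivariety $\Q$. A {\em marked algebra} is a member of $\Q$ expanded with two constants, the {\em marks}, that denote distinct elements. A {\em morphism} is a homomorphism between marked algebras that preserves the marks, and subalgebras of marked algebras are understood to contain the marks. A directed colimit of marked algebras is again a marked algebra. The study of subdirectly irreducible algebras by means of such pairs goes back to Taylor~\cite{Tay72}.

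By a {\em system over} $\M$ we mean a finite set of equations with parameters from $M$. A morphism $f \colon \M \to \B$ is {\em pure} if every system over $\M$ that is solvable in $\B$, with parameters interpreted via $f$, is solvable in $\M$. We call a marked algebra $\M$ {\em closed} if every morphism with domain $\M$ is pure. These are the existentially closed models of positive model theory~\cite{BP07}. The next two lemmas are standard in that setting, and we include proofs for completeness.

\begin{lem}\label{l:amalg}
Let $f \colon \M \to \B$ and $g \colon \M \to \C$ be morphisms, where $g$ is pure. Then there are morphisms $f' \colon \B \to \D$ and $g' \colon \C \to \D$ such that $f'f = g'g$. If $\B$ and $\C$ are countable, then $\D$ may be taken to be countable.
\end{lem}
\begin{proof}
Take the elementary diagram of $\B$, the positive diagram of $\C$ written with a disjoint set of constants, and the equations identifying $f(m)$ with $g(m)$ for $m \in M$. A finite part of the last two sets amounts to a system over $\M$ that is solvable in $\C$. It is then solvable in $\M$, and hence in $\B$. So the whole theory has a model. This yields an elementary extension $\D$ of $\B$ and the required morphisms. Finally, replace $\D$ with the subalgebra generated by the images of $\B$ and $\C$.
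\end{proof}

In particular, any two morphisms with the same closed domain $\M$ can be completed in this way. We refer to this as {\em amalgamating over $\M$}.

\begin{lem}\label{l:closed}\
\begin{enumerate}[\rm (a)]
\item Every morphism with a closed domain is injective.
\item Every marked algebra has a morphism to a closed algebra.
\item The union of a chain of closed subalgebras of a marked algebra is closed.
\item Every countable subset of a closed algebra is contained in a countable closed subalgebra.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Apply purity to the systems $\{m \eq m'\}$.

(b) Given $\A$, list the systems over $\A$ as $(S_\xi)_{\xi < \lambda}$ and build a directed system $(\A_\xi)_{\xi \le \lambda}$ with $\A_0 = \A$, taking colimits at limit stages. If $S_\xi$ becomes solvable along some morphism with domain $\A_\xi$, let $\A_\xi \to \A_{\xi+1}$ be such a morphism; otherwise let it be the identity. Repeat the passage from $\A$ to $\A_\lambda$ a further $\omega$ times, and let $\M$ be the colimit. Every system over $\M$ comes from a system that was treated at some stage. If it is solvable along a morphism with domain $\M$, then the first alternative applied at that stage, so it is solvable in $\M$.

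(c) Every system over the union is a system over a member of the chain.

(d) Let $\N$ be closed and let $\M$ be a countable elementary subalgebra containing the given set. Suppose that a system over $\M$ is solvable along $f \colon \M \to \B$. The inclusion of $\M$ in $\N$ is pure, so by Lemma~\ref{l:amalg}, the system is solvable along a morphism with domain $\N$. Hence it is solvable in $\N$, and by elementarity, in $\M$.
\end{proof}

\section{Compactness and Free Algebras}\label{s:free}

In this section, $\K$ is an arbitrary class of algebras, and marked algebras are taken in the quasivariety $\Qg(\F)$. We will see that compactness of admissibility forces all closed algebras to be countable. The hypothesis, and the freeness of $\F$, enter only through the following lemma.

\begin{lem}\label{l:pigeon}
Suppose that $\K$-admissibility is compact.
\begin{enumerate}[\rm (a)]
\item Every countable marked algebra has a morphism to $\F(n)$, suitably marked, for some $n$. In particular, it has a morphism to a finitely generated marked algebra.
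\item Let $(\D_i)_{i \in I}$ be an uncountable family of countable marked algebras, let $m \in \mathbb{N}$, and let $\bar d_i \in D_i^m$ for $i \in I$. Then there are distinct $i,j \in I$ and morphisms $e \colon \D_i \to \E$ and $e' \colon \D_j \to \E$ with $e(\bar d_i) = e'(\bar d_j)$.
\end{enumerate}
\end{lem}
\begin{proof}
By Lemma~\ref{l:countable}, every countable marked algebra has a homomorphism to $\F$ that separates its marks. For (a), choose $n$ such that the images of both marks lie in $\F(n)$, and compose with the retraction onto $\F(n)$. For (b), choose such a homomorphism $e_i \colon \D_i \to \F$ for each $i \in I$. There are only countably many possibilities for the images under $e_i$ of the marks and of $\bar d_i$. So these images coincide for two indices, and we take $\E$ to be $\F$ with the resulting marks.
\end{proof}

We show first that the morphisms from an uncountable closed algebra are never determined by their restrictions to a countable subalgebra.

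\begin{lem}\label{l:splitting}
Suppose that $\K$-admissibility is compact. Let $\N$ be an uncountable closed algebra and $\M$ a countable closed subalgebra. Then there are distinct $c,c' \in N$ and morphisms $i,j \colon \N \to \alg{P}$ that agree on $M$ and satisfy $i(c) = j(c')$.
\end{lem}
\begin{proof}
By Lemma~\ref{l:pigeon}(a), there is a morphism $k \colon \M \to \G$, where $\G$ is generated by a finite tuple $\bar g$. For each $c \in N$, use Lemma~\ref{l:closed}(d) to choose a countable closed subalgebra $\M_c$ of $\N$ containing $M \cup \{c\}$. Amalgamating over $\M$, we obtain a countable $\D_c$ and morphisms
\[
u_c \colon \G \to \D_c \quad \text{and} \quad v_c \colon \M_c \to \D_c \qquad \text{with} \qquad u_c k = v_c|_M.
\]
Now apply Lemma~\ref{l:pigeon}(b) to the tuples $(u_c(\bar g), v_c(c))$. This gives $c \neq c'$ and morphisms $e \colon \D_c \to \E$ and $e' \colon \D_{c'} \to \E$ such that $e u_c = e' u_{c'}$ and $e v_c(c) = e' v_{c'}(c')$. The morphisms $p = e v_c$ and $p' = e' v_{c'}$ therefore agree on $M$ and satisfy $p(c) = p'(c')$.

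Amalgamate $\E$ with $\N$ over $\M_c$, and then amalgamate the result with $\N$ over $\M_{c'}$. We obtain morphisms $r \colon \E \to \alg{P}$ and $i,j \colon \N \to \alg{P}$ such that $i$ extends $rp$ and $j$ extends $rp'$, as required.
\end{proof}

Next we iterate this splitting along a binary tree. Tree arguments are familiar from the work of McKenzie and Shelah on the sizes of subdirectly irreducible algebras~\cite{MS74}. The additional point here is that each branch can be recorded by a {\em finite} tuple.

\begin{prop}\label{p:countable}
If $\K$-admissibility is compact, then every closed algebra is countable.
\end{prop}
\begin{proof}
Suppose for a contradiction that $\N$ is closed and uncountable. By Lemmas~\ref{l:splitting} and~\ref{l:closed}(d), there are countable closed subalgebras $\M_0 \subseteq \M_1 \subseteq \cdots$ of $\N$, distinct elements $c_n,c_n' \in M_{n+1}$, and morphisms $i_n,j_n \colon \N \to \alg{P}_n$ such that
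\[
i_n|_{M_n} = j_n|_{M_n} \qquad \text{and} \qquad i_n(c_n) = j_n(c_n').
\]
The union $\M$ of the algebras $\M_n$ is countable, and it is closed by Lemma~\ref{l:closed}(c). Restrict $i_n$ and $j_n$ to $\M$, and replace $\alg{P}_n$ with a countable subalgebra containing both images.

We claim that there are a finitely generated marked algebra $\R$ and morphisms $g_s \colon \M \to \R$, indexed by finite binary strings, such that for each string $s$ of length $n$,
\begin{equation}\label{e:tree}
g_{s0}|_{M_n} = g_{s1}|_{M_n} = g_s|_{M_n} \qquad \text{and} \qquad g_{s0}(c_n) = g_{s1}(c_n').
\end{equation}
To see this, we build a sequence $\R_0 \to \R_1 \to \cdots$ of countable marked algebras, treating one string at each stage, in order of length. Start with $\R_0 = \M$, and assign the identity map to the empty string. When a string $s$ of length $n$ is treated at stage $m$, regard $g_s$ as a morphism to $\R_m$ by composing it with the connecting maps. Amalgamating $g_s$ and $i_n$ over $\M$ gives a countable $\R_{m+1}$ and morphisms $\alpha \colon \R_m \to \R_{m+1}$ and $\beta \colon \alg{P}_n \to \R_{m+1}$ with $\alpha g_s = \beta i_n$. Put $g_{s0} = \alpha g_s$ and $g_{s1} = \beta j_n$. Then the equalities~\eqref{e:tree} hold in the colimit of the sequence, which is a countable marked algebra. By Lemma~\ref{l:pigeon}(a), the colimit has a morphism to a finitely generated $\R$. Composing with this morphism proves the claim.

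For each $\xi \in \{0,1\}^\omega$, define a morphism $g_\xi \colon \M \to \R$ by letting it agree with $g_{\xi|n}$ on $M_n$. This is well-defined by~\eqref{e:tree}. Fix also a morphism $k \colon \M \to \G$ with $\G$ finitely generated. Amalgamating $k$ and $g_\xi$ over $\M$, we obtain a countable $\D_\xi$ and morphisms
\[
u_\xi \colon \G \to \D_\xi \quad \text{and} \quad v_\xi \colon \R \to \D_\xi \qquad \text{with} \qquad u_\xi k = v_\xi g_\xi.
\]
Apply Lemma~\ref{l:pigeon}(b) to the tuples listing the images in $\D_\xi$ of fixed finite generating tuples of $\G$ and $\R$. We get $\xi \neq \eta$ and morphisms $e \colon \D_\xi \to \E$ and $e' \colon \D_\eta \to \E$ with $e u_\xi = e' u_\eta$ and $e v_\xi = e' v_\eta$. Writing $v = e v_\xi$, it follows that
\[
v g_\xi = e u_\xi k = e' u_\eta k = v g_\eta.
\]
Let $n$ be the first position at which $\xi$ and $\eta$ differ, and assume without loss of generality that $\xi(n) = 0$. Since $c_n,c_n' \in M_{n+1}$, \eqref{e:tree} gives $g_\xi(c_n) = g_\eta(c_n')$. Hence
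\[
v g_\eta(c_n) = v g_\xi(c_n) = v g_\eta(c_n').
\]
But $v g_\eta$ is injective by Lemma~\ref{l:closed}(a), a contradiction.
\end{proof}

\begin{thm}\label{t:main}
The following are equivalent for any class $\K$ of algebras in a countable language:
\begin{enumerate}[\rm (1)]
\item $\K$-admissibility is compact.
\item Every $\Qg(\F)$-subdirectly irreducible algebra embeds into $\F(n)$ for some $n$.
\item $\Qg(\F) = \ISP(\F)$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) $\Rightarrow$ (2) Let $\A$ be $\Qg(\F)$-subdirectly irreducible, and mark two distinct elements that are identified by every $\Qg(\F)$-congruence other than $\Delta$. By Lemma~\ref{l:closed}(b), $\A$ has a morphism to a closed algebra. This algebra is countable by Proposition~\ref{p:countable}, so by Lemma~\ref{l:pigeon}(a), it has a morphism to some $\F(n)$. The kernel of the composite is a $\Qg(\F)$-congruence of $\A$ that separates the marks, and is therefore $\Delta$.

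(2) $\Rightarrow$ (3) Every member of $\Qg(\F)$ is a subdirect product of $\Qg(\F)$-subdirectly irreducible algebras.

(3) $\Rightarrow$ (1) Immediate from Lemma~\ref{l:countable}.
\end{proof}

\begin{cor}\label{c:sc}
The following are equivalent for any quasivariety $\Q$ in a countable language:
\begin{enumerate}[\rm (1)]
\item $\Q$ is structurally complete in the infinitary sense.
\item Every $\Q$-subdirectly irreducible algebra embeds into $\F(n)$ for some $n$.
\item $\Q$ is strongly structurally complete.
\end{enumerate}
\end{cor}
\begin{proof}
Each of the three conditions implies that $\Q = \Qg(\F)$. Now apply Lemma~\ref{l:split} and Theorem~\ref{t:main}.
\end{proof}

In the terminology of~\cite{Cit26}, condition (1) is $\omega_1$-structural completeness. For each uncountable $\kappa$, $\kappa$-structural completeness lies between (1) and (3), so all of these properties coincide.

\begin{exa}
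It is not enough for the $\Qg(\F)$-subdirectly irreducible algebras to be countable. For abelian groups, $\Qg(\F)$ consists of the torsion-free groups, and its irreducible members are, up to isomorphism, the non-trivial subgroups of the rationals. However, the rule
\[
\{x_n \eq (n+1)x_{n+1} : n < \omega\} \ \imp \ x_0 \eq 0
\]
is admissible, while none of its finite subrules is.
\end{exa}

\begin{exa}
The passage from countable to arbitrary algebras fails if $\F$ is replaced with an arbitrary countable algebra. Let $\A$ be the G\"odel algebra on the rational unit interval. Every countable G\"odel algebra is a subdirect product of countable chains, and so belongs to $\ISP(\A)$. But $\ISP(\A)$ contains no uncountable subdirectly irreducible G\"odel algebra.
\end{exa}

\section{Tabularity and Examples}\label{s:tab}

From now on, languages are finite. We call a variety {\em tabular} if it is generated by a finite algebra. If the subdirectly irreducible members of a variety have bounded finite size, then there are only finitely many of them up to isomorphism, and the variety is tabular. Let us first record the known positive case.

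\begin{lem}\label{l:tabular}
If a variety $\V$ is generated by an algebra with $n$ elements, then $\Qg(\F) = \ISP(\F(n))$, and $\V$-admissibility is compact.
\end{lem}
\begin{proof}
The algebra $\F(n)$ is finite, and $\Qg(\F) = \Qg(\F(n))$ by~\cite[Lemma~4.1.10]{Ryb97}; see also~\cite[Section~5]{MR13}. So $\Qg(\F) = \ISP(\F(n)) \subseteq \ISP(\F)$, and Lemma~\ref{l:countable} applies.
\end{proof}

For the converse direction, we use the following test. Call a first-order formula $\Phi(u,v,y,z)$ {\em sound} for a variety $\V$ if, for all $\A \in \V$, $\A \models \Phi(a,b,c,d)$ implies $(a,b) \in \Cg^\A(c,d)$.

\begin{lem}\label{l:test}
Let $\V$ be a variety and $I$ an uncountable set, and for distinct $\alpha,\beta \in I$, let $\Phi_{\alpha\beta}$ be sound for $\V$. If every finite subset of
\[
\{u \not\eq v\} \cup \{\Phi_{\alpha\beta}(u,v,y_\alpha,y_\beta) : \alpha,\beta \in I,\ \alpha \neq \beta\}
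\]
is satisfiable in $\F$, then $\V$-admissibility is not compact.
\end{lem}
\begin{proof}
The whole set is satisfied by elements $a$, $b$, and $c_\alpha$ ($\alpha \in I$) of an elementary extension $\A$ of $\F$, and $\A \in \Qg(\F)$. If admissibility were compact, then by Theorem~\ref{t:main}, there would be a homomorphism $h \colon \A \to \F$ with $h(a) \neq h(b)$. By soundness, the elements $h(c_\alpha)$ would be pairwise distinct. This is impossible, since $\F$ is countable.
\end{proof}

Recall that $\V$ has {\em definable principal congruences} if a single first-order formula expresses $(u,v) \in \Cg(y,z)$ in all members of $\V$.

\begin{thm}\label{t:dpc}
Let $\V$ be a congruence distributive variety with definable principal congruences. Then $\V$-admissibility is compact if and only if $\V$ is tabular.
\end{thm}
\begin{proof}
By Lemma~\ref{l:tabular}, it suffices to consider a non-tabular $\V$. Given $k \ge 2$, there is a subdirectly irreducible algebra in $\V$ containing distinct elements $s_1,\ldots,s_k$. The congruences $\Cg(s_i,s_j)$ with $i < j$ have a common pair of distinct elements. Since congruence generation is finitary, this remains true in some countable subalgebra $\alg{S}$.

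Choose a surjective homomorphism $e \colon \F \to \alg{S}$ with $e(x_i) = s_i$ for $1 \le i \le k$, and let $\theta_{ij} = \Cg^\F(x_i,x_j)$. By distributivity,
\[
\ker e \vee \bigcap_{i<j} \theta_{ij} \;=\; \bigcap_{i<j} (\ker e \vee \theta_{ij}) \;\neq\; \ker e.
\]
So there are distinct $a,b \in F$ with $(a,b) \in \theta_{ij}$ for all $i<j$. As $k$ was arbitrary, Lemma~\ref{l:test} applies, with each $\Phi_{\alpha\beta}$ the formula defining principal congruences.
\end{proof}

The theorem covers every variety with equationally definable principal congruences. These include all discriminator varieties, as well as the varieties of Hilbert algebras, which correspond to the implicational logics of~\cite{Pru85}. Definability cannot, however, be dropped.

\begin{exa}\label{ex:chain}
Let $\alg{Z}$ be the bounded chain $\mathbb{Z} \cup \{-\infty,\infty\}$, with the lattice operations, constants for the bounds, and unary operations $s(x) = x+1$ and $p(x) = x-1$ that fix the bounds. The variety $\V$ generated by $\alg{Z}$ is congruence distributive. The unary term operations of $\alg{Z}$ are the two constants and the maps $x \mapsto x+k$ for $k \in \mathbb{Z}$. Evaluation at $0$ therefore gives $\F(1) \cong \alg{Z}$. In particular, $\V$ is not locally finite, and so is not tabular.

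We claim that $\V$ is strongly structurally complete. Let $\alg{S} \in \V$ be subdirectly irreducible. By J\'onsson's Lemma~\cite{Jon67}, $\alg{S}$ is a homomorphic image of a subalgebra of an ultrapower of $\alg{Z}$, and hence satisfies all positive universal sentences true in $\alg{Z}$. So $\alg{S}$ is a bounded chain on which $s$ and $p$ are mutually inverse order automorphisms, and for all $x,y \in S$,
\[
x \le s(x), \qquad \text{and} \qquad y \le x \ \text{ or } \ s(x) \le y.
\]
Consider $a < b$ in $\alg{S}$. If $s(a) = a$, map the elements $x \le a$ to $-\infty$ and all others to $\infty$. If $s(a) \neq a$, the elements $s^k(a)$ with $k \in \mathbb{Z}$ are distinct and form a convex set. Map $s^k(a)$ to $k$, the elements below this set to $-\infty$, and the elements above it to $\infty$. In either case we obtain a homomorphism to $\alg{Z}$ that separates $a$ and $b$. Hence $\V = \ISP(\alg{Z}) = \ISP(\F)$.

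It follows that generation by finite algebras is an essential hypothesis in Citkin's theorem. (This hypothesis is stated in the abstract of~\cite{Cit26}, but is absent from the version for congruence distributive varieties displayed in the introduction of that paper.)
\end{exa}

\section{Substructural, Intermediate, and Modal Logics}\label{s:logics}

Principal congruences need not be definable in varieties of modal algebras or residuated lattices. We show in this section that the conclusion of Theorem~\ref{t:dpc} nevertheless holds for all such varieties.

A {\em residuated lattice} is an algebra $\langle A,\wedge,\vee,\cdot,\backslash,/,1\rangle$ consisting of a lattice and a monoid such that $xy \le z$ iff $y \le x\backslash z$ iff $x \le z/y$ (see~\cite{GJKO07}). Multiplication then distributes over joins. An {\em expanded residuated lattice} has, in addition, finitely many operations, on which no conditions are imposed. Let us fix a variety $\V$ of such algebras, and write
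\[
A^- = \{a \in A : a \le 1\} \qquad \text{and} \qquad d(x,y) = (x\backslash y) \wedge (y \backslash x) \wedge 1.
\]
For $p \in A^-$, we have $p \le d(x,y)$ iff $xp \le y$ and $yp \le x$. In particular, $d(x,y) = 1$ iff $x = y$, and $d(p,1) = p$.

A {\em basic translation} of $\A$ is either the identity map or a unary map obtained from a basic operation by fixing all arguments but one. For $p,q \in A^-$, we write $p \step q$ if there are $x,y \in A$ and a basic translation $\tau$ such that
\[
p \le d(x,y) \qquad \text{and} \qquad d(\tau x,\tau y) \le q.
\]
This relation is first-order definable, since the language is finite. It is reflexive, and $p \step q \le q' \le 1$ implies $p \step q'$. If $p \step q$, then any congruence that identifies $p$ with $1$ also identifies $x$ with $y$, and hence $q$ with $1$. So, writing $\step^i$ for the $i$-fold composite of $\step$, the formula
\[
\Phi_i(u,v,y,z) \ := \ \big(v \eq 1 \ \text{ and } \ d(y,z) \step^i u\big)
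\]
is sound for $\V$ for every $i \ge 1$.

By a {\em filter} we mean a subset of $F^-$ that contains $1$, is upward closed in $F^-$, and is closed under products, and hence also under meets. A filter $w$ is {\em prime} if, for $a,b \in F^-$, $a \vee b \in w$ implies $a \in w$ or $b \in w$. We allow $F^-$ itself as a prime filter. For a prime filter $w$, define
\[
x \sim_w y \ \text{ iff } \ d(x,y) \in w, \qquad\quad G_w = \{p \in F^- : p \step q \text{ implies } q \in w\}.
\]
Part (a) of the next lemma is a standard prime extension argument.

\begin{lem}\label{l:primes}
Let $w$ be a prime filter.
\begin{enumerate}[\rm (a)]
\item Every filter is an intersection of prime filters.
\item $\sim_w$ is an equivalence relation on $F$. If $a,b \in F^-$ and $a \sim_w b$, then every filter containing $w$ contains both or neither of $a$ and $b$.
\item $G_w$ is a filter.
\end{enumerate}
\end{lem}
\begin{proof}
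(a) Given a filter omitting $a \in F^-$, extend it to a filter $v$ that is maximal with this property. For any $c \in F^-$, the set $v_c = \{y \in F^- : y \vee c \in v\}$ is a filter containing $v$, because $(y \vee c)(y' \vee c) \le yy' \vee c$. Suppose that $b \vee c \in v$ with $b,c \in F^- \setminus v$. Then $b \in v_c$, so $a \in v_c$ by maximality. This means that $c \in v_a$, so $a \in v_a$ by maximality again. But then $a \in v$, a contradiction.

(b) Reflexivity and symmetry are clear. If $r = d(x,y) \wedge d(y,z)$, then $xrr \le z$ and $zrr \le x$, so $rr \le d(x,z)$. This gives transitivity. The second assertion follows from $a \cdot d(a,b) \le b$ and $b \cdot d(a,b) \le a$.

(c) Observe that $p \in G_w$ iff $p \le d(x,y)$ implies $\tau x \sim_w \tau y$ for all $x,y \in F$ and all basic translations $\tau$. So $G_w$ contains $1$ and is upward closed. Let $p,p' \in G_w$ and suppose that $pp' \vee p'p \le d(x,y)$. Put $z = xp \vee yp'$. Then
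\[
xp \le z, \qquad zp = xpp \vee yp'p \le x, \qquad yp' \le z, \qquad zp' = xpp' \vee yp'p' \le y.
\]
That is, $p \le d(x,z)$ and $p' \le d(z,y)$. Hence $\tau x \sim_w \tau z \sim_w \tau y$ for each basic translation $\tau$. This shows that $pp' \vee p'p \in G_w$. By upward closure, $m = p \wedge p' \in G_w$. Applying the same argument to $m$ and $m$ gives $mm \in G_w$, and so $pp' \in G_w$.
\end{proof}

Let us call a prime filter $w'$ a {\em successor} of $w$ if $G_w \subseteq w'$. Since $\step$ is reflexive, $w$ is a successor of itself. We write $U_w$ for the set of prime filters reachable from $w$ by finitely many successor steps.

\begin{lem}\label{l:reach}\
\begin{enumerate}[\rm (a)]
\item If $v$ is reachable from $w$ in at most $i \ge 1$ steps and $p \in F^- \setminus v$, then $p \step^i q$ for some $q \in F^- \setminus w$.
\item Each relation $\theta_w = \bigcap_{v \in U_w} {\sim_v}$ is a congruence of $\F$, and $\bigcap_w \theta_w = \Delta$.
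\end{enumerate}
\end{lem}
\begin{proof}
(a) If $w'$ is a successor of $w$ and $p \notin w'$, then $p \notin G_w$, so $p \step q$ for some $q \notin w$. Now use induction on $i$.

(b) Suppose that $(x,y) \in \theta_w$ and $v \in U_w$. Then $d(x,y)$ lies in every successor of $v$, and hence in $G_v$, by Lemma~\ref{l:primes}(a) and (c). So $\tau x \sim_v \tau y$ for every basic translation $\tau$. It follows that $\theta_w$ is an equivalence relation preserved by all basic translations, that is, a congruence. Finally, if $x \neq y$, then $d(x,y) \notin \{1\}$, so by Lemma~\ref{l:primes}(a), some prime filter omits $d(x,y)$.
\end{proof}

\begin{thm}\label{t:rl}
Let $\V$ be a variety of expanded residuated lattices. Then $\V$-admissibility is compact if and only if $\V$ is tabular.
\end{thm}
\begin{proof}
By Lemma~\ref{l:tabular}, we may assume that $\V$ is not tabular. We verify the hypothesis of Lemma~\ref{l:test} in each of two cases. \medskip

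\noindent{\em Case 1: there is no finite bound on the number of classes of the relations $\sim_w$.} Given $k \ge 2$, choose a prime filter $w$ and elements $a_1,\ldots,a_k$ that are pairwise inequivalent under $\sim_w$. Let $u = \bigvee_{i \neq j} d(a_i,a_j)$. Then $u \notin w$, since $w$ is prime, and so $u \neq 1$. Also $d(a_i,a_j) \step u$ for all $i \neq j$. Hence Lemma~\ref{l:test} applies with $\Phi_{\alpha\beta} = \Phi_1$ for all $\alpha \neq \beta$. \medskip

\noindent{\em Case 2: for some finite $k$, each $\sim_w$ has at most $k$ classes.} By Lemma~\ref{l:reach}(b), $\F$ is a subdirect product of the algebras $\F/\theta_w$, and $|F/\theta_w| \le k^{|U_w|}$. Since $\F$ generates $\V$ and $\V$ is not tabular, there is no finite bound on the sizes of the sets $U_w$.

So for each $n$, there is a list $v_0,\ldots,v_n$ of distinct prime filters in which every member after the first is a successor of an earlier member. Let us call such a list {\em connected}. In a connected list, $v_i$ is reachable from $v_0$ in at most $i$ steps.

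Let $c(v)$ be the number of prime filters containing $v$. By Lemma~\ref{l:primes}(b), $c(v) \le 2^k$. Moreover, distinct prime filters with the same value of $c$ are incomparable. The sequences $(c(v_0),\ldots,c(v_n))$ arising from connected lists form an infinite, finitely branching tree. By K\"onig's Lemma, this tree has an infinite branch, which is constant on some infinite set $J$ of positive integers. Hence for every finite $J_0 \subseteq J$, there are a prime filter $w$ and pairwise incomparable prime filters $(v_i)_{i \in J_0}$ such that $v_i$ is reachable from $w$ in at most $i$ steps.

Now let $I$ be the power set of $J$. For distinct $\alpha,\beta \in I$, let $i(\alpha,\beta)$ be the least element of their symmetric difference, and put $\Phi_{\alpha\beta} = \Phi_{i(\alpha,\beta)}$. Consider a finite $I_0 \subseteq I$ with at least two members. Choose a finite $J_0 \subseteq J$ that has at least two members and contains $i(\alpha,\beta)$ for all distinct $\alpha,\beta \in I_0$, and take $w$ and $(v_i)_{i \in J_0}$ as above. For distinct $i,j \in J_0$, pick $a_{ij} \in v_j \setminus v_i$, and define
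\[
p_i = \bigvee_{j \in J_0 \setminus \{i\}} a_{ij} \quad (i \in J_0), \qquad\quad b_\alpha = 1 \wedge \bigwedge_{i \in \alpha \cap J_0} p_i \quad (\alpha \in I_0).
\]
Then $p_i \notin v_i$ by primeness, while $p_i \in v_j$ for $j \neq i$. So, for $i \in J_0$, we have $b_\alpha \in v_i$ iff $i \notin \alpha$.

Let $\alpha,\beta \in I_0$ be distinct, and let $i = i(\alpha,\beta)$. Exactly one of $b_\alpha$ and $b_\beta$ lies in $v_i$, so $d(b_\alpha,b_\beta) \notin v_i$ by Lemma~\ref{l:primes}(b). By Lemma~\ref{l:reach}(a), there is $q_{\alpha\beta} \in F^- \setminus w$ with $d(b_\alpha,b_\beta) \step^i q_{\alpha\beta}$. Let $u$ be the join of all these elements $q_{\alpha\beta}$. Then $u \notin w$, so $u \neq 1$, and
\[
\F \models \Phi_{\alpha\beta}(u,1,b_\alpha,b_\beta) \qquad \text{for all distinct } \alpha,\beta \in I_0.
\]
Hence Lemma~\ref{l:test} applies in this case too.
\end{proof}

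\begin{cor}\label{c:rl}
Let $\V$ be a variety of expanded residuated lattices, or a congruence distributive variety with definable principal congruences. The following are equivalent:
\begin{enumerate}[\rm (1)]
\item $\V$ is structurally complete in the infinitary sense.
\item $\V$ is strongly structurally complete.
\item $\V$ is tabular and structurally complete.
\item For some $n$, $\V$ is generated by an algebra with $n$ elements, and every subdirectly irreducible member of $\V$ embeds into the finite algebra $\F(n)$.
\end{enumerate}
\end{cor}
\begin{proof}
(1) $\Leftrightarrow$ (2) is part of Corollary~\ref{c:sc}. (1) $\Leftrightarrow$ (3) follows from Lemma~\ref{l:split} and Theorems~\ref{t:dpc} and~\ref{t:rl}. For (3) $\Leftrightarrow$ (4), note that by Lemma~\ref{l:tabular}, a variety generated by an algebra with $n$ elements is structurally complete exactly when it equals $\ISP(\F(n))$.
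\end{proof}

It remains to express these results in logical terms. The logic $\mathrm{L}$ of a variety $\V$ of expanded residuated lattices has as its theorems the terms $\varphi$ such that $1 \le \varphi$ holds in $\V$. Its global consequence relation is algebraized by $\V$, via the translations $\varphi \mapsto (1 \wedge \varphi \eq 1)$ and $(\varphi \eq \psi) \mapsto d(\varphi,\psi)$. These translations act on each premise separately, and they preserve and reflect admissibility and derivability. Intermediate logics, normal and congruential modal logics with finitely many modalities, and axiomatic extensions of the full Lambek calculus all arise in this way (see~\cite{GJKO07} for the last case). We therefore obtain:

\begin{cor}\label{c:logics}
Let $\mathrm{L}$ be an intermediate logic, a normal or congruential modal logic with finitely many modalities, or an axiomatic extension of the full Lambek calculus.
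\begin{enumerate}[\rm (a)]
\item Every $\mathrm{L}$-admissible rule has an $\mathrm{L}$-admissible finite subrule if and only if $\mathrm{L}$ is tabular.
\item $\mathrm{L}$ is structurally complete in the infinitary sense if and only if it is tabular and structurally complete.
\end{enumerate}
\end{cor}

\section{Concluding Remarks}\label{s:concluding}

Unlike the arguments based on the rule of Prucnal and Rautenberg, our proofs do not exhibit a particular admissible rule with no admissible finite subrule. They show by counting that such a rule must exist. It would be interesting to know whether a single rule serves for all non-tabular intermediate logics.

Example~\ref{ex:chain} also raises the question of which congruence conditions make compactness of admissibility equivalent to tabularity. We do not know whether it suffices for the variety to be arithmetical. The congruence permutable case appears to be harder. If $D$ is an infinite division ring that is finitely generated as a ring, then the vector spaces over $D$ form a non-tabular variety in a finite language, and this variety is strongly structurally complete. A positive answer for congruence permutable varieties would therefore rule out such rings, whose existence is, to our knowledge, still open.

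\end{document}
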